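\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oN}{\overline{N}}

\title{A Short Proof of Localization for\\ Branching Random Walks in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching random walks on $\zd$ whose offspring laws are i.i.d.\ in
time and space. Hu and Yoshida proved that if the population almost surely
grows more slowly than its mean, then a fixed fraction of it infinitely often
occupies a single site. We give a short proof, with two moments instead of
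three. It rests on one inequality: a small replica overlap is almost tripled,
in conditional mean, after a fixed number of steps. At one borderline value of
the disorder in dimensions $d\ge3$, earlier proofs rely on a difficult result
on the random walk pinning model. We replace this input by an elementary
entropy estimate, which makes the proof self-contained.
\end{abstract}

\section{Introduction}

\subsection{The model}

Let $q=(q_{t,x})_{(t,x)\in\N\times\zd}$ be i.i.d.\ random probability measures
on $\N=\{0,1,\dots\}$, with joint law $Q$. Given $q$, particles evolve as
follows.
\begin{itemize}
\item Generation $0$ is a single particle at the origin.
\item Each particle of generation $t$ at a site $x$ moves to a uniformly chosen
neighbor of $x$. There it is replaced by its children, who belong to generation
$t+1$ and whose number has law $q_{t,x}$. All moves and offspring numbers are
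independent.
\end{itemize}
Let $P^q$ be the law of this system and $P=\int Q(dq)P^q$. Expectations are
written $P[\,\cdot\,]$, $Q[\,\cdot\,]$, and so on. The $\sigma$-field $\cF_t$
is generated by the environment, the moves and the offspring numbers of
generations $0,\dots,t-1$, and we abbreviate $P_t=P(\,\cdot\,|\cF_t)$. Put
\[
m_{t,x}=\sum_k kq_{t,x}(k),\qquad m=Q[m_{t,x}],\qquad
m^{(2)}=Q\Big[\sum_k k^2q_{t,x}(k)\Big],\qquad
\alpha=\frac{Q[m_{t,x}^2]}{m^2}.
\]
Throughout the paper we assume that
\begin{equation}\label{H}
m^{(2)}<\infty,\qquad Q(m_{t,x}=m)<1,\qquad Q(q_{t,x}(0)=0)=1 .
\end{equation}
In particular $m>1$ and $\alpha>1$.

Let $N_{t,x}$ be the number of particles of generation $t$ at $x$, and let
$N_t=\sum_xN_{t,x}$. By (\ref{H}), $N_{t+1}\ge N_t\ge1$. We set
$\oN_{t,x}=N_{t,x}/m^t$ and $\oN_t=N_t/m^t$. The positive martingale $\oN_t$
has an a.s.\ limit $\oN_\infty$. The density, its maximum, the \emph{replica
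overlap} and the accumulated overlap are
\[
\rho_{t,x}=\frac{N_{t,x}}{N_t},\qquad \rho^*_t=\max_x\rho_{t,x},\qquad
\cR_t=\sum_x\rho_{t,x}^2,\qquad V_t=\sum_{s=0}^{t-1}\cR_s .
\]
They satisfy $(\rho_t^*)^2\le\cR_t\le\rho^*_t\le1$.

A \emph{path} is a nearest-neighbor path starting at the origin. For a path
$y=(y_0,\dots,y_t)$, let $\oN_t(y)$ be $m^{-t}$ times the number of particles
of generation $t$ whose ancestral line follows $y$. Then
$P^q[\oN_t(y)]=(2d)^{-t}\prod_{s<t}(m_{s,y_s}/m)$, and hence
\begin{equation}\label{two}
Q\Big[P^q[\oN_t(y)]\,P^q[\oN_t(y')]\Big]
=(2d)^{-2t}\,\alpha^{\#\{0\le s<t\,:\,y_s=y'_s\}} .
\end{equation}
Auxiliary random objects are defined under a probability $\bP$. Among them are
two independent simple random walks $S,S'$ started at the origin. The letters
$c,C$ denote non-random constants in $(0,\infty)$, which may change from line
to line. The symbol $O(1)$ denotes a random sequence that is a.s.\ bounded
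in~$t$.

\subsection{Regular and slow growth of the population}

We say that the growth is \emph{slow} if $P(\oN_\infty=0)=1$, and
\emph{regular} otherwise. Under (\ref{H}), the growth is known to be slow if
\begin{equation}\label{SD}
d\le2\qquad\text{or}\qquad
Q\Big[\frac{m_{t,x}}m\ln\frac{m_{t,x}}m\Big]>\ln(2d);
\end{equation}
see \cite[Theorem 4]{BGK05} and \cite{Yos08}. We quote this only to supply
examples. In the other direction, let
$\pi_d=\bP(S_t=0\text{ for some }t\ge1)$.

\begin{proposition}\label{WD}
If $\alpha\pi_d\le1$, then $P(\oN_\infty>0)>0$.
\end{proposition}

The hypothesis forces $d\ge3$. For $\alpha\pi_d<1$ the proposition is the
classical $L^2$ criterion, but the case $\alpha\pi_d=1$ is delicate. Hu and
Yoshida \cite{HY09} take it from \cite[Theorem 4]{BGK05}, which asserts regular
growth for $\alpha$ below a threshold $\alpha^*>1/\pi_d$ going back to Birkner
\cite{Bir04}. This strict inequality is the subject of the later papers
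\cite{BGH11} ($d\ge5$), \cite{BS10} ($d\ge4$) and \cite{BT10,BS11} ($d=3$); see
also \cite[Theorem B]{JL24}. We prove Proposition \ref{WD} directly in Section
\ref{sec.WD}.

\subsection{The results: slow growth and localization}

The next two statements are Theorems 1.3.1 and 1.3.2 of \cite{HY09}, where the
offspring number is assumed to have a finite third moment.

\begin{theorem}\label{loc}
Under (\ref{H}), $\{\oN_\infty=0\}=\{V_\infty=\infty\}$ a.s. There are
constants $c_1,c_2\in(0,\infty)$ such that, a.s.\ on this event,
\[
-c_1\ln\oN_t\le V_t\le-c_2\ln\oN_t\qquad\text{for all large }t .
\]
\end{theorem}

\begin{theorem}\label{sloc}
Assume (\ref{H}) and $P(\oN_\infty=0)=1$; the latter holds, for instance, under
(\ref{SD}). Then there is a constant $c\in(0,1)$ such that, a.s.,
\begin{equation}\label{main}
\limsup_{t\to\infty}\rho^*_t\ge\limsup_{t\to\infty}\cR_t\ge c
\qquad\text{and}\qquad
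\liminf_{t\to\infty}\frac{\sum_{s=0}^t\cR_s^{3/2}}{\sum_{s=0}^t\cR_s}\ge c .
\end{equation}
\end{theorem}

They are proved in Sections \ref{sec.loc} and \ref{sec.sloc}. The following
remarks relate the proofs to earlier work.

\medskip\noindent{\bf 1)}
Both theorems have their origin in work on directed polymers
\cite{CH02,CSY03,CH06}. The proof of Theorem \ref{sloc} in \cite{HY09} follows
Carmona and Hu \cite{CH02}. It estimates the one-step conditional two-point
function of the density, smooths it with the random walk semigroup, telescopes,
and controls a family of martingales. To our knowledge, later proofs keep this
scheme, usually in terms of a quadratic form built from the Green function; see
\cite{Yos10,HN11,JL24}. The papers \cite{Yos10,HN11} also allow extinction,
which we do not treat.

\medskip\noindent{\bf 2)}
Here we compare $\cR_{t+T}$ directly with $\cR_t$. We sort the particles at
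time $t+T$ by the position of their ancestor at time $t$, and discard every
pair whose ancestors were at different sites. What remains is already enough
(Lemma \ref{triple}). No smoothing, quadratic form or growth estimate for $N_t$
is needed. A reader who takes Proposition \ref{WD} as known, as \cite{HY09}
does, can stop at the end of Section \ref{sec.sloc}.

\medskip\noindent{\bf 3)}
Some tools in Sections \ref{sec.loc} and \ref{sec.sloc} are borrowed. One-step
bounds on fractional moments in terms of the overlap appear in \cite{CSY03}.
The tangent line bound for $w^{-2}$ is used in \cite{HY09}. Section
\ref{sec.end} uses a form of the conditional Borel--Cantelli lemma, proved in
the manner of \cite{Fre73}.

\medskip\noindent{\bf 4)}
In Section \ref{sec.WD}, the idea of freezing one of two walks is due to
Birkner \cite{Bir04}. The renewal expansion is that of \cite{BGH11,BS10}, and
relative entropy of concatenated pieces is central to \cite{BGH11}.
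Finite-volume criteria for fractional moments are used in \cite{CV06,DGLT09}.
Correlations between steps are exploited for $d=3$ in \cite{BT10,BS11},
following \cite{GLT10}. The point we believe to be new is Lemma \ref{entropy}.
It turns these correlations into an entropy bound of order $(\ln k)^2$, which
is large enough to make their coarse-graining unnecessary.

\section{Proof of Theorem \ref{loc}}\label{sec.loc}

\subsection{A lemma}

\begin{lemma}\label{step}
The ratio $w=\oN_{t+1}/\oN_t$ satisfies $P_t[w^{-1}]\le1+C\cR_t$ and
$P_t[w^{1/2}]\le1-c\cR_t$.
\end{lemma}

\begin{proof}
Write $w=\sum_x\rho_{t,x}w_x$, where $x$ runs over the occupied sites and
$mw_x$ is the average number of children of the particles at $(t,x)$. Under
$P_t$ the $w_x$ are independent, with mean $1$ and second moment at most
$m^{(2)}/m^2$. Since $w\ge1/m$,
\[
P_t[w^{-1}]-1=P_t\big[(w-1)^2/w\big]\le mP_t[(w-1)^2]\le (m^{(2)}/m)\,\cR_t .
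\]
Next, let $\zeta_x$ be the conditional mean of $m_{t,x}/m$ given the indicator
of $\{m_{t,x}>m\}$. The $\zeta_x$ are i.i.d., independent of $\cF_t$, and take
two values. They have mean $1$, variance $v>0$ and maximum $b>1$. Given $\cF_t$
and all these indicators, $w$ has mean $\zeta=\sum_x\rho_{t,x}\zeta_x\le b$. By
Jensen's inequality,
\[
1-P_t[w^{1/2}]\ge1-P_t[\zeta^{1/2}]=\tfrac12P_t\big[(\zeta^{1/2}-1)^2\big]
\ge\frac{P_t[(\zeta-1)^2]}{8b}=\frac v{8b}\,\cR_t . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{loc}}

By Lemma \ref{step}, $\oN_t^{1/2}e^{cV_t}$ and $\oN_t^{-1}e^{-CV_t}$ are
positive supermartingales, so they are a.s.\ bounded. Taking logarithms gives
\[
2cV_t-O(1)\le-\ln\oN_t\le CV_t+O(1),
\]
and both assertions follow. \qed

\section{Proof of Theorem \ref{sloc}}\label{sec.sloc}

\subsection{Lemmas}

\begin{lemma}\label{aT}
If $\alpha\pi_d>1$, then the sequence
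$a_T=\sum_zQ\big[(P^q[\oN_{T,z}])^2\big]$ is unbounded.
\end{lemma}

\begin{proof}
By (\ref{two}), $a_T=\bP[\alpha^{\#\{0\le s<T:S_s=S_s'\}};\,S_T=S_T']$. Let
$\sigma\le\infty$ be the first positive time at which $S$ and $S'$ meet. Since
$(S_t-S'_t)_t$ has the law of $(S_{2t})_t$, we have $\bP(\sigma<\infty)=\pi_d$.
Decomposing at the successive meetings gives
\[
\sum_{T\ge0}a_Tr^T=\sum_{k\ge0}\big(\alpha\,\bP[r^\sigma]\big)^k,\qquad0<r<1 .
\]
The right side is infinite for $r$ close to $1$.
\end{proof}

The following is the main estimate.

\begin{lemma}\label{triple}
If $\alpha\pi_d>1$, there are a non-random integer $T\ge1$ and a constant $K>1$
such that
\[
P_t[\cR_{t+T}]\ge(3-K\rho_t^*)\,\cR_t\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $T$ with $a_T\ge4$. Since $P_t[N_{t+1}^2]\le m^{(2)}N_t^2$, the variable
$\oN_T$ is square integrable. Fix $M\ge1$ with $P[(\oN_T^2-M)^+]\le1$.

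For a site $x$ occupied at time $t$, let $\xi_x(z)$ be the number of particles
at $(t+T,z)$ descended from those at $(t,x)$, divided by $m^TN_{t,x}$. Put
\[
w_x=\sum_z\xi_x(z),\qquad w=\sum_x\rho_{t,x}w_x,\qquad
A_x=M\wedge\sum_z\xi_x(z)^2 .
\]
Then $\rho_{t+T,z}=w^{-1}\sum_x\rho_{t,x}\xi_x(z)$. We square, drop the cross
terms, sum over $z$, and use $w^{-2}\ge3-2w$. This gives
\begin{equation}\label{drop}
\cR_{t+T}\ge(3-2w)\sum_x\rho_{t,x}^2A_x .
\end{equation}

Under $P_t$, the function $\xi_x(x+\cdot)$ is an average of $N_{t,x}$ copies of
$\oN_{T,\cdot}$, all run in the same environment. Thus $P_t[w_x]=1$. Jensen's
inequality, applied given the environment, shows that
$P_t[\sum_z\xi_x(z)^2]\ge a_T$. The convexity of $u\mapsto(u^2-M)^+$ shows that
$P_t[(w_x^2-M)^+]\le1$. As $A_x\ge\sum_z\xi_x(z)^2-(w_x^2-M)^+$, we get
\begin{equation}\label{A1}
P_t[A_x]\ge3 .
\end{equation}

If $|x-x'|_\infty>2T$, then $\xi_x$ and $\xi_{x'}$ involve different particles
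and disjoint parts of the environment. They are therefore independent under
$P_t$, and $P_t[A_xw_{x'}]=P_t[A_x]$. For the other sites $x'$, of which there
are at most $(4T+1)^d$, we use $P_t[A_xw_{x'}]\le M$. Hence
\begin{equation}\label{A2}
P_t[A_xw]\le P_t[A_x]+(4T+1)^dM\rho_t^* .
\end{equation}
The lemma follows from (\ref{drop})--(\ref{A2}), with $K=2(4T+1)^dM$.
\end{proof}

\subsection{Proof of Theorem \ref{sloc}}\label{sec.end}

Slow growth implies $\alpha\pi_d>1$ by Proposition \ref{WD}, and
$V_\infty=\infty$ a.s.\ by Theorem \ref{loc}.

Let $D_s=\frac12P_s[\cR_{s+T}]-\cR_{s+T}$. Since $e^{-r}\le1-r/2$ on $[0,1]$,
we have $P_s[e^{D_s}]\le1$. So for each $i=0,\dots,T-1$, the sequence
$\exp(\sum_{j<n}D_{i+jT})$ is a positive supermartingale for $(\cF_{i+nT})_n$,
and is a.s.\ bounded. Adding the $T$ exponents shows that
$\sum_{s<t}D_s\le O(1)$. Together with Lemma \ref{triple}, this yields
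\[
3V_t-K\sum_{s<t}\rho_s^*\cR_s\le\sum_{s<t}P_s[\cR_{s+T}]
\le2\sum_{s<t}\cR_{s+T}+O(1)\le2V_t+O(1).
\]
Since $\rho_s^*\le\cR_s^{1/2}$ and $V_t\to\infty$, we conclude that
\[
\limsup_{t\to\infty}\cR_t^{1/2}\ge
\liminf_{t\to\infty}\frac1{V_t}\sum_{s<t}\cR_s^{3/2}\ge\frac1K\qquad\text{a.s.}
\]
This proves (\ref{main}) with $c=K^{-2}$. \qed

\section{Proof of Proposition \ref{WD}}\label{sec.WD}

\subsection{Lemmas}

In this section $d\ge3$. Write $p_\ell(x)=\bP(S_\ell=x)$. We use the standard
facts
\[
\max_xp_\ell(x)\le C\ell^{-d/2},\qquad p_{2\ell}(0)\ge c\ell^{-d/2},\qquad
G:=\sum_{\ell\ge1}p_{2\ell}(0)=\frac{\pi_d}{1-\pi_d} .
\]
For $k\ge1$ and a path $y$ of length at least $t$, let
\[
Z_{k,t}(y)=\sum_{0=t_0<t_1<\dots<t_k=t}\ \prod_{i=1}^k
\frac{p_{t_i-t_{i-1}}(y_{t_i}-y_{t_{i-1}})}G .
\]
This is a probability density, in the following sense. Construct a random
\emph{piece} by choosing a length $\ell\ge1$ with probability $p_{2\ell}(0)/G$
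and taking the first half of a uniform closed path of length $2\ell$. The piece
equals $(y_0,\dots,y_\ell)$ with probability $(2d)^{-\ell}p_\ell(y_\ell)/G$.
Let $Y$ be the concatenation of i.i.d.\ pieces, and let $\tau_k$ be the total
length of the first $k$ of them, with $\tau_0=0$. Then
\begin{equation}\label{dens}
\bP\big(\tau_k=t,\ (Y_0,\dots,Y_t)=y\big)=(2d)^{-t}Z_{k,t}(y).
\end{equation}
Let $H_k$ be the relative entropy of the law of $(Y_0,\dots,Y_k)$ with respect
to that of $(S_0,\dots,S_k)$.

\begin{lemma}\label{entropy}
$H_k\ge c(\ln k)^2$ for all large $k$.
\end{lemma}

\begin{proof}
Let $e_i=Y_i-Y_{i-1}$, and let $\kappa_{i,j}=-\bP[e_i\cdot e_j]$ for $i\ne j$.
The steps of a uniform closed path are exchangeable unit vectors with sum zero.
So, given all the lengths, $-e_i\cdot e_j$ has mean $1/(2\ell-1)$ if steps $i$
and $j$ lie in one piece of length $\ell$, and mean $0$ otherwise. In
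particular $\kappa_{i,j}\ge0$.

Let $b_j=\bP[e_j\,|\,e_1,\dots,e_{j-1}]$ and $v_j=-\sum_{i<j}\kappa_{i,j}e_i$.
Then $\bP[b_j\cdot v_j]=\sum_{i<j}\kappa_{i,j}^2$. Also
$\bP[|v_j|^2]\le\sum_{i<j}\kappa_{i,j}^2$, because the cross terms have
nonpositive mean. Now $|b_j|$ is at most the $\ell^1$ distance between the
conditional law of $e_j$ and the uniform law. The chain rule for entropy,
Pinsker's inequality and $|b_j|^2\ge2b_j\cdot v_j-|v_j|^2$ therefore give
\begin{equation}\label{pinsker}
2H_k\ge\sum_{j\le k}\bP[|b_j|^2]\ge\sum_{1\le i<j\le k}\kappa_{i,j}^2 .
\end{equation}

Let $U_n=\sum_{j\ge0}\bP(\tau_j<n)$ be the mean number of pieces that start
before time $n$. Their lengths, each truncated at $n$, add up to at least $n$.
Since $\tau_{j+1}-\tau_j$ is independent of $\tau_j$, this shows that
$U_n\,\bP[\tau_1\wedge n]\ge n$. Now let $1\le h\le n$. If such a piece has
length in $[2h,3h]$, it contains at least $h$ pairs of steps $(i,i+h)$ with
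$i\le2n$, and each pair contributes at least $1/(6h)$. Hence
\[
\frac1{2n}\sum_{i=1}^{2n}\kappa_{i,i+h}
\ge\frac{U_n}{12n}\,\bP(2h\le\tau_1\le3h)
\ge\frac{c\,h^{1-d/2}}{\bP[\tau_1\wedge n]} .
\]
For each $h\le k/3$ we apply Hardy's inequality,
$\sum_{n\le L}(\frac1n\sum_{i\le n}x_i)^2\le4\sum_{i\le L}x_i^2$, with
$x_i=\kappa_{i,i+h}$ and $L=\lfloor2k/3\rfloor$. By (\ref{pinsker}),
\[
H_k\ge c\sum_{1\le h\le n\le k/3}\frac{h^{2-d}}{(\bP[\tau_1\wedge n])^2} .
\]
If $d=3$, then $\bP[\tau_1\wedge n]\le C\sqrt n$, so each term is at least
$c/(hn)$ and the lemma follows. If $d\ge4$, then
$\bP[\tau_1\wedge n]\le C\ln(n+1)$, and the terms with $h=1$ already contribute
$ck/(\ln k)^2$.
\end{proof}

\begin{lemma}\label{frac}
Let $\varphi_k(\gamma)=\sum_t\bP[Z_{k,t}(S)^\gamma]$. For some
$\gamma\in(0,1)$, the sequence $\varphi_k(\gamma)$ is finite and decays
exponentially in $k$.
\end{lemma}

\begin{proof}
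Let $3/4\le\gamma\le1$. Then
$\varphi_1(\gamma)\le C\sum_\ell\ell^{-9/8}<\infty$. Split the sum defining
$Z_{k+l,t}$ according to the value of $t_k$. The inequality
$(\sum x_i)^\gamma\le\sum x_i^\gamma$ and the independence of the increments of
$S$ give $\varphi_{k+l}(\gamma)\le\varphi_k(\gamma)\varphi_l(\gamma)$. It is
thus enough to find one $k$ and one $\gamma\in[3/4,1)$ with
$\varphi_k(\gamma)<1$.

Put $\Lambda_k=Z_{k,\tau_k}(Y)$, so that $0<\Lambda_k\le C^k$. By (\ref{dens}),
$\varphi_k(\gamma)=\bP[\Lambda_k^{\gamma-1}]$. Hence $\varphi_k(1)=1$. As
$\varphi_k(3/4)<\infty$, dominated convergence shows that the left derivative
of $\varphi_k$ at $1$ is $\bP[\ln\Lambda_k]$. We show that this is positive for
large $k$.

Consider a simple random walk stopped at an independent time that equals $t$
with probability $k/(t(t+1))$, $t\ge k$. By (\ref{dens}), the law of
$(Y_0,\dots,Y_{\tau_k})$ has relative entropy
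$\bP[\ln(\Lambda_k\tau_k(\tau_k+1)/k)]$ with respect to the law of this stopped
walk. Keeping only the first $k$ steps cannot increase relative entropy, so for
$k\ge2$,
\[
H_k\le\bP[\ln\Lambda_k]+2\,\bP[\ln\tau_k].
\]
Since $\bP[\tau_1^{1/3}]<\infty$, we have
$\bP[\ln\tau_k]\le3\ln\bP[\tau_k^{1/3}]\le3\ln(k\,\bP[\tau_1^{1/3}])\le C\ln k$.
By Lemma \ref{entropy}, $\bP[\ln\Lambda_k]\ge c(\ln k)^2-C\ln k>0$ for
large~$k$.
\end{proof}

\subsection{Proof of Proposition \ref{WD}}

For an infinite path $y$, let
$F(y)=\bP[\alpha^{\#\{n\ge1\,:\,S'_n=y_n\}}]$. Expanding the product
$\prod_{n\ge1}(1+(\alpha-1)1_{\{S'_n=y_n\}})$ gives
\[
F(y)=1+\sum_{k\ge1}\big((\alpha-1)G\big)^k\sum_tZ_{k,t}(y).
\]
The hypothesis $\alpha\pi_d\le1$ says that $(\alpha-1)G\le1$. With $\gamma$
from Lemma \ref{frac}, it follows that
$\bP[F(S)^\gamma]\le1+\sum_k\varphi_k(\gamma)<\infty$. Write
$\theta_sy=(y_{s+n}-y_s)_{n\ge0}$ and
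\[
B(y)=1+\alpha m^{(2)}\sum_{s\ge1}m^{-s}F(\theta_sy).
\]
Since $m>1$, we also have $\bP[B(S)^\gamma]<\infty$. Fix $M$ with
$\bP(B(S)\le M)\ge1/2$.

We claim that for every infinite path $y$ and every $t$,
\begin{equation}\label{pairs}
P\big[\oN_t(y_0,\dots,y_t)\,\oN_t\big]\le(2d)^{-t}B(y).
\end{equation}
The left side is $m^{-2t}$ times the mean number of ordered pairs of particles
of generation $t$ in which the ancestral line of the first follows $y$. Pairs
of identical particles contribute $m^t(2d)^{-t}$ to this mean. Any other pair
descends from two distinct siblings of some generation $s\in\{1,\dots,t\}$,
whose ancestral line follows $(y_0,\dots,y_s)$. The mean number of such ordered
pairs of siblings is at most $m^{(2)}m^{s-1}(2d)^{-s}$. Given $\cF_s$ and the
environment, the two siblings evolve independently. So by (\ref{two}), given
$\cF_s$, they produce on average at most
$m^{2(t-s)}(2d)^{-(t-s)}\alpha F(\theta_sy)$ of the pairs being counted.
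Summing over $s$ proves (\ref{pairs}).

Let $X_t$ be the sum of $\oN_t(y_0,\dots,y_t)$ over those paths of length $t$
that have an infinite extension $y$ with $B(y)\le M$. Then $X_t\le\oN_t$, and
\[
P[X_t]\ge\bP(B(S)\le M)\ge\tfrac12,\qquad P[X_t^2]\le P[X_t\oN_t]\le M,
\]
the last step by (\ref{pairs}). A sequence that is bounded in $L^2$ and has
means at least $1/2$ cannot tend to zero a.s. Hence $P(\oN_\infty>0)>0$. \qed

\medskip\noindent{\bf Remark.}
Since the decay in Lemma \ref{frac} is exponential, the same proof works when
$(\alpha-1)G$ is slightly larger than $1$. It thus also recovers the strict
inequality $\alpha^*>1/\pi_d$ for every $d\ge3$.

{\small
\begin{thebibliography}{99}
\bibitem{Fre73} D. Freedman, Another note on the Borel--Cantelli lemma and the
strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.}
1 (1973), 910--925.
\end{thebibliography}

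}

\end{document}
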